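\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\renewcommand{\labelenumi}{{\rm(\roman{enumi})}}

\DeclareMathOperator{\im}{{\sf im}}
\DeclareMathOperator{\dom}{{\sf dom}}
\DeclareMathOperator{\pos}{{\sf pos}}
\DeclareMathOperator{\Hom}{{\sf Hom}}
\newcommand{\lt}{{\sf L}}
\newcommand{\lh}{\mathcal{L}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Eq}{{\sf Eq}}
\newcommand{\REF}{{\rm REF}}
\newcommand{\uREF}{{\rm uREF}}
\newcommand{\SDF}{{\rm SDF}}
\newcommand{\ESD}{{\rm ESD}}
\newcommand{\FEAS}{{\rm FEAS}_{\mathbb{Z},\mathbb{R}}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Equational theories of Hilbert lattices]{Decidability and complexity of
the equational theories of Hilbert lattices in finite and infinite dimension}
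\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the equational theory of the ortholattice of closed subspaces of
an infinite dimensional Hilbert space is decidable, answering a question of
Dunn, Hagge, Moss, and Wang. Its decision problem is polynomial-time equivalent
to exact semidefinite feasibility.

The same complexity is obtained for the class of all finite dimensional Hilbert
spaces. This sharpens the known upper bound, the existential theory of the
reals, and corrects a claim of completeness for the latter. If identities are
given by circuits instead of terms, both problems are complete for the
exponential-time analogue of semidefinite feasibility, and provably harder.
\end{abstract}

\maketitle

\section{Introduction}
For a class $\mathcal A$ of algebraic structures, let $\Eq(\mathcal A)$ be the
set of identities which hold throughout $\mathcal A$. As in \cite{H}, the
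\emph{refutability problem} $\REF_{\mathcal A}$ asks whether a given identity
fails in some member of $\mathcal A$. The problem $\uREF_{\mathcal A}$ asks the
same when both sides are given as \emph{unnested terms}, that is, as circuits
with one output. We write $\REF_A$ if $\mathcal A=\{A\}$. All reductions are
many-one, and ``p-time'' abbreviates ``polynomial-time''.

The structures considered here are the ortholattices $\lt(H)$ of closed
subspaces of real or complex Hilbert spaces $H$. Let $\lh$ be the class of
those with $\dim H<\infty$. Let $\exists\R$ be the class of problems which
reduce in p-time to $\FEAS$, the solvability over $\R$ of systems of integer
polynomial equations, and let $\forall\R$ consist of their complements. Both
are contained in PSPACE \cite{canny}.

For fixed $H$ with $3\le\dim H<\infty$, Herrmann and Ziegler \cite{HZ} showed
that $\REF_{\lt(H)}$ is $\exists\R$-complete. Decidability of $\Eq(\lh)$ is due
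to Herrmann \cite{H10} and Harding \cite{harding}, and
$\REF_\lh\in\exists\R$ is \cite[Theorem 4.4]{HZ}. Question 4.5 of \cite{HZ}
concerns the exact complexity. The main theorem of Herrmann \cite[Theorem 20]{H}
asserts that $\REF_\lh$, $\uREF_\lh$, and $\FEAS$ are p-time equivalent.

In infinite dimension, modularity and the finite model property are lost.
Several infinite families of valid identities are known, see Megill and
Pavi\v ci\'c \cite{MP}, and Fritz \cite{fritz} proved that validity of
quasi-identities is undecidable. Whether $\Eq(\lt(H))$ is decidable for
$\dim H=\infty$ is the first open question in Dunn, Hagge, Moss, and Wang
\cite[Section 4]{DHMW}. To our knowledge it has remained open.

We determine the complexity in both cases. The answer is $\SDF$, the problem of
deciding exactly whether a linear matrix inequality with integer coefficients
has a real solution. Our main result is that, for $\dim H=\infty$,
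\begin{center}
\emph{$\REF_{\lt(H)}$, $\REF_\lh$, $\SDF$, and their complements\\
are pairwise p-time equivalent}
\end{center}
(Theorem~\ref{thm:fin} in Section~\ref{sec:fin} and Theorem~\ref{thm:inf} in
Section~\ref{sec:inf}). In particular, $\Eq(\lt(H))$ is decidable, and all
these problems lie in $\exists\R\cap\forall\R$. The result extends to the
projection lattice of any infinite dimensional von Neumann factor. Whether
$\SDF$ is decidable in p-time is a well known open problem which we do not
address. In Section~\ref{sec:circ} we show that $\uREF_\lh$ and
$\uREF_{\lt(H)}$ are complete for the class of problems reducible to $\SDF$ in
exponential time.

These results conflict with \cite[Theorem 20]{H}. If $\REF_\lh$ were
$\exists\R$-hard, then $\SDF$ would be NP-hard and $\exists\R=\forall\R$. In
Subsection~\ref{ss:gap} we give a counterexample to a step of the hardness
proof in \cite{H}. Moreover, Theorem~\ref{thm:circ} shows, without any
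hypothesis on complexity classes, that $\uREF_\lh$ does not reduce in p-time to
$\REF_\lh$. No result of \cite{H} is used below, and its statements on
$*$-rings and categories are not treated here.

Witnessing membership in the value of a lattice term by one vector per
occurrence of a variable is an old device, see Hutchinson and Cz\'edli
\cite{HC} and the dimension bound in \cite{H10}. Passing from vectors with
prescribed orthogonalities to their Gram matrix is familiar from Lov\'asz
\cite{lovasz}. From semidefinite programming we borrow the facial reduction of
Borwein and Wolkowicz \cite{BW} and its encoding by Ramana \cite{ramana}. The
main new step is a finite description of the nested limits caused by joins in
infinite dimension (Proposition~\ref{prop:main}).

\section{Preliminaries}

\subsection{Hilbert lattices}
In $\lt(H)$ we write $\cap$ for the meet and $+$ for the join, which is the
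closure of the linear sum; $\cap$ binds more strongly than $+$. For finitely
many pairwise orthogonal closed subspaces no closure is needed. The orthogonal
projection onto $X$ is $\pi_X$, and $\ell^2$ is the real sequence space.

\begin{fact}\label{f:basic}
If $K$ is a closed subspace of $H$, then every identity of $\lt(H)$ holds in
$\lt(K)$. If $H$ is real, then $\lt(H)$ embeds into $\lt(\C\otimes H)$. If $H$
is complex, then $\lt(H)$ embeds into $\lt(H_\R)$, where $H_\R$ is $H$ with the
real part of the inner product.
\end{fact}
The first claim holds since $\lt(K)\times\lt(K^\perp)$ embeds into $\lt(H)$.
The others are given by $X\mapsto\C\otimes X$ and $X\mapsto X$. Accordingly,
Hilbert spaces will be real unless stated otherwise.

By orthomodularity, $s=s'$ is equivalent to $(s+s')\cap(s\cap s')^\perp=0$.
Replace $0$ and $1$ by $x\cap x^\perp$ and $x+x^\perp$, and apply De Morgan's
laws. This transforms any identity in p-time into one of the form $t=0$ where
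$t$ is \emph{normal}, that is, built by $+$ and $\cap$ from literals $x_i$ and
$x_i^\perp$.

\subsection{Semidefinite feasibility}
We write $Y\succeq0$ if $Y$ is a positive semidefinite real symmetric matrix.
An instance of $\SDF$ consists of symmetric integer matrices $A_0,\dots,A_r$,
with entries in binary. It is \emph{feasible} if $A_0+\sum_i\xi_iA_i\succeq0$
for some real $\xi_i$. Using block diagonal matrices, any conjunction of such
conditions and of linear equations is again an instance. Since $Y\succeq 0$ if
and only if $Y=QQ^\top$ for some square $Q$, one has $\SDF\in\exists\R$. We
need Ramana's theorem of the alternative in the following form.

\begin{fact}[\cite{ramana}]\label{f:ramana}
From an instance of $\SDF$ one can construct in p-time an instance which is
feasible if and only if the given one is not.
\end{fact}

A \emph{unit system} of order $q$ is a list of $q$ matrices $A^\nu$ of size
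$q\times q$ with entries in $\{0,1,-1\}$; indices start at $0$. A
\emph{solution} is a matrix $G\succeq0$ such that
\[ G_{00}>0\quad\text{and}\quad \sum_{i,j}A^\nu_{ij}G_{ij}=0
\ \text{ for all }\nu.\]
Padding with zeros increases the order without affecting solvability.

\begin{fact}\label{f:unit}
$\SDF$ reduces in p-time to solvability of unit systems.
\end{fact}
\begin{proof}
Feasibility means that $Y=\lambda A_0+\sum_i(\xi_i^+-\xi_i^-)A_i$ for some
$Y\succeq0$, $\lambda>0$, and $\xi_i^\pm\ge0$. A nonnegative unknown $\xi$ is
doubled by the equations $\xi'=\xi$ and $\xi''=\xi+\xi'$. Repeated doubling and
binary expansion reduce all coefficients to $0,\pm1$. Now take $\lambda$, the
other scalar unknowns, and $Y$ as the diagonal blocks of $G$. The remaining
entries of $G$ occur in no equation.
\end{proof}

\subsection{Coordinates for a term}\label{ss:coord}
Let $t$ be a normal term. By a \emph{subterm} we mean an occurrence of one.
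Number the occurrences of literals, the \emph{leaves}, by $1,\dots,n$, and let
$U=\R^n$ with standard basis $e_1,\dots,e_n$. For each subterm $s$ define
$u_s\in U$ by
\[ u_\ell=e_\ell\ \text{ for a leaf }\ell,\qquad
u_{s'+s''}=u_{s'}+u_{s''},\qquad u_{s'\cap s''}=u_{s'}.\]
For a meet $s=s'\cap s''$ put $\delta_s=u_{s'}-u_{s''}$.

List the subterms other than leaves as $s_1,\dots,s_d$, $d=n-1$, each one after
its proper subterms. Let $F_0$ be the set of leaves, and obtain $F_k$ from
$F_{k-1}$ by replacing the two immediate subterms of $s_k$ by $s_k$. Thus
$F_d=\{t\}$. Let $N_k$ be spanned by the $\delta_s$ for the meets $s$ among
$s_1,\dots,s_k$, and let $U_k$ be spanned by $N_k$ and the $u_s$, $s\in F_k$.
By induction,
\[ U=U_0\supseteq\dots\supseteq U_d\supseteq N_d\supseteq\dots\supseteq N_0=0,\]
and the $u_s$, $s\in F_k$, form a basis of $U_k$ modulo $N_k$.

For subspaces $C,C'$ of $U$ and linear maps $a\colon C\to H$,
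$b\colon C'\to H$, let $\ip ab$ be the linear functional on $C\otimes C'$ given
by $u\otimes u'\mapsto\ip{au}{bu'}$. The spaces $\Hom(C,H)$ carry the operator
norm. Let $\Omega\subseteq U\otimes U$ be spanned by the $e_\ell\otimes e_m$
for which the leaves $\ell,m$ carry complementary literals $x_i,x_i^\perp$, in
either order. A linear subspace $W$ of $\Hom(U,H)$ is \emph{isotropic} if
$\ip ab$ vanishes on $\Omega$ for all $a,b\in W$. With a bar denoting closure,
define
\[ W_0=W,\qquad W_k=\bigl\{a\in\overline{W_{k-1}|_{U_k}}\ :\ a|_{N_k}=0\bigr\}
\subseteq\Hom(U_k,H).\]

\begin{lemma}\label{l:lin}
The identity $t=0$ fails in $\lt(H)$ if and only if there are an isotropic
$W\subseteq\Hom(U,H)$ and $a\in W_d$ with $au_t\ne0$.
\end{lemma}
\begin{proof}
For an assignment $\gamma$ in $\lt(H)$, let $\gamma s$ be the value of the
subterm $s$. Let $W^\gamma$ consist of all $a$ with $ae_\ell\in\gamma\ell$ for
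each leaf $\ell$. This space is isotropic. Identify a map on $U_k$ which
vanishes on $N_k$ with the tuple $(au_s)_{s\in F_k}$. Then
$W^\gamma_k=\prod_{s\in F_k}\gamma s$, by induction. Indeed, if $s_k$ is a
join, step $k$ adds two components and takes the closure. If $s_k$ is a meet,
it keeps the tuples in which two components agree. Hence
$\gamma t=\{au_t: a\in W^\gamma_d\}$.

It remains to see that every isotropic $W$ is contained in some $W^\gamma$,
since then $W_d\subseteq W_d^\gamma$. Let $\gamma x_i$ be the closed span of
the $ae_\ell$, where $a\in W$ and $\ell$ carries $x_i$. If $m$ carries
$x_i^\perp$ and $b\in W$, then $be_m\perp\gamma x_i$ by isotropy.
\end{proof}

\section{Complexity of the equational theory of $\lh$}\label{sec:fin}

\begin{theorem}\label{thm:fin}
$\REF_\lh$ is p-time equivalent to $\SDF$. Consequently, it is p-time
equivalent to its complement and belongs to $\exists\R\cap\forall\R$.
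\end{theorem}

\subsection{Outline}
The upper bound is read off from Lemma~\ref{l:lin}. For the lower bound we
express a unit system by orthogonality relations between sums of vectors, and
these by an identity in which all joins are orthogonal. The latter feature
makes the reduction work in infinite dimension as well.

\subsection{Reducing $\REF_\lh$ to $\SDF$}\label{ss:upfin}
If $\dim H<\infty$, all subspaces of $\Hom(U_k,H)$ are closed. So $W_d$
consists of the restrictions to $U_d$ of those $a\in W$ which vanish on $N_d$,
and in Lemma~\ref{l:lin} one may take $W=\R a$. Thus $t=0$ fails in $\lh$ if
and only if there is a linear map $a$ from $U$ into a Euclidean space such that
$\ip aa$ vanishes on $\Omega$, $a|_{N_d}=0$, and $\|au_t\|=1$. In terms of the
Gram matrix $G_{\ell m}=\ip{ae_\ell}{ae_m}$, this says
\[ G\succeq0,\qquad G_{\ell m}=0,\qquad G\delta_s=0,\qquad u_t^\top Gu_t=1\]
for all complementary leaves $\ell,m$ and all meets $s$ in $t$. Every
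$G\succeq0$ is a Gram matrix, so this instance of $\SDF$ is the required
reduction.

\subsection{Orthogonality systems}\label{ss:os}
Let $I=\{0,1\}^m$, $m\geq 1$. For a family $(v_w)_{w\in I}$ of vectors, a
partial map $f\colon I\to I$, and $\mu\in I$, put
\[ v[f,\mu]=\sum_{f(w)=\mu}v_w.\]
An \emph{orthogonality system} consists of some $w_0\in I$ and a nonempty list
of pairs $(f_\rho,g_\rho)$ of such partial maps. A \emph{solution} is a family
of vectors in a Hilbert space such that $v_{w_0}\neq0$ and
\[ v[f_\rho,\mu]\perp v[g_\rho,\mu']\quad\text{for all }\rho,\mu,\mu'.\]

Consider a unit system of order $2^h$. Let $i,j,\nu,\nu'$ range over
$\{0,1\}^h$ and $\alpha,\beta$ over $\{0,1\}^{2h}$. Write $\nu i$ for
concatenation, and $\alpha^k$ for $\alpha$ with bit $k$ changed. Take
$m=3h+1$, denote the unknown vectors by $v^+_{i,\alpha}$ and $v^-_{i,\alpha}$,
and let $v_{w_0}=v^+_{0,0}$. Impose the following for all values of the
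indices and for $k=1,\dots,2h$:
\begin{align*}
&{\rm(a)}&v^+_{i,\alpha}+v^-_{i,\alpha}&\perp v^+_{j,\beta}+v^-_{j,\beta},\\
&{\rm(b}_k)&v^+_{i,\alpha}&\perp v^+_{j,\beta}
  &&\text{if }\alpha_k=0,\ \beta_k=1,\\
&{\rm(c}_k)&v^+_{i,\alpha}+v^+_{i,\alpha^k}&\perp v^+_{j,\beta}+v^-_{j,\beta^k}
  &&\text{if }\alpha_k=\beta_k=0,\\
&{\rm(d)}&\sum_i v^+_{i,\nu' i}&\perp
  \sum_{A^\nu_{ij}=1}v^+_{j,\nu i}+\sum_{A^\nu_{ij}=-1}v^-_{j,\nu i}.
\end{align*}
The last two sums are over pairs $(i,j)$. On either side of any one line, each
unknown belongs to at most one of the sums in question. So each line is given
by one pair of partial maps, and we have an orthogonality system with $4h+2$
pairs.

\begin{lemma}\label{l:os}
This orthogonality system is solvable if and only if the unit system is.
\end{lemma}
\begin{proof}
In a solution, (a) gives $v^-_{i,\alpha}=-v^+_{i,\alpha}$, and the (b$_k$) give
$v^+_{i,\alpha}\perp v^+_{j,\beta}$ for $\alpha\ne\beta$. Then the (c$_k$) with
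$\alpha=\beta$ show that $G_{ij}=\ip{v^+_{i,\alpha}}{v^+_{j,\alpha}}$ does not
depend on $\alpha$. Finally, (d) with $\nu'=\nu$ reads
$\sum_{i,j}A^\nu_{ij}G_{ij}=0$. Conversely, let the Gram matrix of vectors
$p_i$ solve the unit system. Then $v^\pm_{i,\alpha}=\pm p_i\otimes e_\alpha$,
with orthonormal $e_\alpha$, satisfies all the conditions.
\end{proof}

\subsection{Reducing $\SDF$ to $\REF_\lh$ and proof of
Theorem~\ref{thm:fin}}\label{ss:low}
Given an orthogonality system, choose variables $x_1,\dots,x_m$, $y$, and
$z_\rho$. Write $x^1=x$ and $x^0=x^\perp$. For $w\in I$, $S\subseteq I$, a
partial map $f$, and a term $q$, define
\[ X_w=\bigcap_kx_k^{w_k},\qquad X_S=\sum_{w\in S}X_w,\qquad
[f,q]=X_{I\setminus\dom f}+\sum_{\mu\in I}q\cap X_{f^{-1}(\mu)}.\]
Let $f_0$ be a partial map with domain $\{w_0\}$, and put
\[ T=\bigcap_\rho\Bigl([f_\rho,\,y^\perp+y\cap z_\rho]\cap
[g_\rho,\,y^\perp+y\cap z_\rho^\perp]\Bigr),\qquad T_0=[f_0,y^\perp].\]

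\begin{lemma}\label{l:dil}
If $T\cap T_0=T$ fails in $\lt(H)$, for $H$ of any dimension, then the
orthogonality system is solvable. If the system is solvable, then this identity
fails in $\lh$.
\end{lemma}
\begin{proof}
Fix an assignment and identify terms with their values. The $X_w$ are pairwise
orthogonal, so each $r\in X_I$ is uniquely a sum of vectors $r_w\in X_w$. One
has $r\in[f,q]$ if and only if $r\in X_I$ and $r[f,\mu]\in q$ for all $\mu$.
Also, a vector lies in $y^\perp+y\cap z$ if and only if its projection onto $y$
lies in $z$. Hence, with $v_w=\pi_yr_w$, a vector $r\in X_I$ lies in
$T\setminus T_0$ if and only if
\[ (*)\qquad v_{w_0}\ne0,\qquad v[f_\rho,\mu]\in z_\rho,\qquad
v[g_\rho,\mu]\in z_\rho^\perp\qquad\text{for all }\rho,\mu.\]
Since $T\subseteq X_I$, this proves the first claim.

For the second we use a dilation in the manner of Naimark. Let a solution
$(v_w)$ span $H_0$. For large $c$, the matrix $c\cdot{\rm id}$ minus the Gram
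matrix of the $v_w$ is positive semidefinite. So it is the Gram matrix of
vectors $v'_w$ in a Euclidean space $H_1$. In the orthogonal sum
$H_0\oplus H_1$ the vectors $r_w=v_w+v_w'$ are pairwise orthogonal. Assign to
$x_k$ the span of the $r_w$ with $w_k=1$, to $y$ the space $H_0$, and to
$z_\rho$ the span of the $v[f_\rho,\mu]$. Then $r_w\in X_w$, and $(*)$ holds
for $r=\sum_wr_w$.
\end{proof}

The terms $T$ and $T_0$ can be written down in time polynomial in $2^m$ and the
number of pairs. Therefore Fact~\ref{f:unit} and Lemmas~\ref{l:os} and
\ref{l:dil} reduce $\SDF$ in p-time to $\REF_\lh$. By Fact~\ref{f:basic}, the
same map reduces $\SDF$ to $\REF_{\lt(H)}$ for each infinite dimensional $H$.
With Subsection~\ref{ss:upfin} and Fact~\ref{f:ramana},
Theorem~\ref{thm:fin} follows.\qed

\subsection{The earlier reduction from $\FEAS$}\label{ss:gap}
In \cite[Subsection 6.3]{H}, endomorphisms $f_i$ are to be turned into
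commuting self-adjoint ones. For this, $u$ is taken to be the common kernel of
the commutators of the $f_i$ and $f_j^*$, and $f_i$ is replaced by the
self-adjoint part $s_i$ of $f_i\pi_u$. However, $u$ need not be invariant, and
the $s_i$ need not commute. With matrix units $E_{ij}$ on $\R^3$, let
\[ f_1=2(E_{12}+E_{21}),\qquad f_2=2(E_{13}+E_{31}).\]
Then $u=\R e_1$, $s_i=f_i/2$, and $s_1s_2-s_2s_1=E_{23}-E_{32}$. The ring term
$p=1+(x_1x_2-x_2x_1)^2$ has no real zero, yet $p(s_1,s_2)=E_{11}$ is singular.
So the identity attached to $p$ in \cite{H} fails in $\lh$, whereas the
reduction requires it to hold. The results of \cite{HZ} are not affected.

\section{Preliminaries: Part II}

\subsection{Positive tensors and forms}
Identify $U\otimes U$ with the space of $n\times n$ matrices, and denote
transposition by $^\top$. Call $P$ \emph{positive} if $P\succeq0$, that is, if
$P=\sum_iu_i\otimes u_i$ for some $u_i$. Then $\im P$ is the span of the $u_i$.
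For a subspace $L$ of $U\otimes U$ let
\[ \pos L=\sum\{\im P: P\in L,\ P\text{ positive}\}.\]
This depends monotonically on $L$. Since $\im(P+P')=\im P+\im P'$ for positive
$P,P'$, it is the image of a single positive member of $L$.

A \emph{form} on $C\subseteq U$ is a linear functional $\Gamma$ on $C\otimes C$
which is invariant under transposition. It is \emph{positive with kernel} $Z$
if $\Gamma(u\otimes u)\ge0$ for all $u\in C$, with equality exactly for
$u\in Z$. Such forms are the $\ip bb$ where $b\colon C\to\ell^2$ has kernel
$Z$. The following is a standard consequence of separation.

\begin{lemma}\label{l:sep}
Let $Z\subseteq C\subseteq U$ and $Z\otimes C\subseteq L=L^\top\subseteq
C\otimes C$ be subspaces. Let $\Gamma_0$ be a form on $C$ which vanishes on
$Z\otimes C$. Suppose that $\Gamma_0(P)>0$ for every positive $P\in L$ with
$\im P\not\subseteq Z$. Then some positive form on $C$ with kernel $Z$ agrees
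with $\Gamma_0$ on $L$.
\end{lemma}
\begin{proof}
The space $Z\otimes C+C\otimes Z$ is contained in $L$ and annihilated by
$\Gamma_0$. Replacing $C$ by a complement $C'$ of $Z$ in $C$, and $L$ by
$L\cap(C'\otimes C')$, we may thus assume $Z=0$.

Suppose that the affine space of forms agreeing with $\Gamma_0$ on $L$ misses
the open convex cone of positive definite forms. Then there is a symmetric
$P\ne0$ in $C\otimes C$ with $\Gamma(P)\ge0$ on the cone and $\Gamma(P)\le0$ on
the affine space. By the first property, $P$ is positive. By the second,
$\Gamma_0(P)\le0$ and every form vanishing on $L$ vanishes at $P$. As
$L=L^\top$, this gives $P\in L$, contrary to the hypothesis.
\end{proof}

\subsection{Subspace programs}
A \emph{subspace program} is a finite sequence of lines, each having as value a
subspace of $U$ or of $U\otimes U$. A line is either a constant, given by
spanning integer vectors, or arises from earlier lines by one of the operations
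\[ S+S',\qquad S\cap S',\qquad S\otimes U,\qquad L^\top,\qquad \pos L.\]
In the last three, $S\subseteq U$ and $L\subseteq U\otimes U$. Note that
$S\otimes S'=(S\otimes U)\cap(S'\otimes U)^\top$. The next proof adapts the
device behind Ramana's extended dual \cite{ramana}.

\begin{lemma}\label{l:prog}
The problem whether a given integer vector $u$ lies in the value of a given
line of a subspace program reduces in p-time to $\SDF$.
\end{lemma}
\begin{proof}
For $Y\succeq0$, a vector $v$ lies in $\im Y$ if and only if
$\left(\begin{smallmatrix}Y&v\\v^\top&\lambda\end{smallmatrix}\right)\succeq0$
for some $\lambda$. So ``$v\in\im Y$'' may be used as a condition in an
instance of $\SDF$, even if both $v$ and $Y$ are unknown.

For each line $S$ introduce a matrix $Y_S\succeq0$ of unknowns, of order $n$ or
$n^2$. If $S$ is a constant spanned by the columns of $Q$, require
$Y_S=QQ^\top$. For the other lines require
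\begin{gather*}
Y_{S+S'}=Y_S+Y_{S'},\qquad Y_S-Y_{S\cap S'}\succeq0,\qquad
Y_{S'}-Y_{S\cap S'}\succeq0,\\
Y_{S\otimes U}=Y_S\otimes{\rm id},\qquad Y_{L^\top}=\tau Y_L\tau,\qquad
Y_{\pos L}\in\im Y_L.
\end{gather*}
Here $\tau$ is the permutation matrix of transposition, and in the last
condition $Y_{\pos L}$ is read as a vector of $U\otimes U$.

By induction, every solution has $\im Y_S\subseteq S$ for all lines $S$. Also,
a solution with $\im Y_S=S$ throughout can be chosen line by line. For
$S\cap S'$ take a small positive multiple of the orthogonal projection onto
this space. For $\pos L$ take a positive member of $L$ with image $\pos L$.
Hence $u\in S$ if and only if the instance remains feasible after adding the
condition $u\in\im Y_S$.
\end{proof}

\section{Complexity of the equational theory of $\lt(H)$,
$\dim H=\infty$}\label{sec:inf}

\begin{theorem}\label{thm:inf}
All $\lt(H)$, where $H$ is an infinite dimensional real or complex Hilbert
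space, have the same equational theory, and this theory is decidable. The
problem $\REF_{\lt(H)}$ is p-time equivalent to $\SDF$, hence to $\REF_\lh$ and
to its own complement.
\end{theorem}

\subsection{Outline}
Fix a normal term $t$ and keep the notation of Subsection~\ref{ss:coord}. A
member of $W_k$ is a limit of restrictions of members of $W_{k-1}$, and the
approximating maps may be unbounded outside $U_k$. We record three kinds of
information: coordinates on which convergence is automatic (a space $C_k$),
coordinates on which the limits vanish ($Z_k$), and linear relations among the
inner products of a map of level $k$ and one of level $j$ ($B_{kj}$). Five
rules derive such information. We show that they are sound, that they are
complete, and that a short subspace program computes all they yield.

\subsection{Closed systems}\label{ss:closed}
A \emph{system} consists of subspaces $C_k,Z_k\subseteq U$ and
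$B_{kj}\subseteq U\otimes U$ for $0\le k,j\le d$. It is \emph{closed} if the
following hold for all $k,j$, where $k\ge1$ in (3) and (5).
\begin{itemize}
\item[(1)] $U_k\subseteq C_k$, \ $N_k\subseteq Z_k$, \ and \
$\Omega\subseteq B_{00}$.
\item[(2)] $B_{jk}^\top\subseteq B_{kj}$ \ and \
$Z_k\otimes C_j\subseteq B_{kj}$.
\item[(3)] $B_{k-1,j}\cap(C_k\otimes C_j)\subseteq B_{kj}$.
\item[(4)] $\pos B_{kk}\subseteq Z_k$.
\item[(5)] $\pos(B_{k-1,k-1}+C_k\otimes C_k)\subseteq C_k$.
\end{itemize}
Start with $C_k=U_k$, $Z_k=N_k$, $B_{00}=\Omega$, and all other $B_{kj}=0$. In
one \emph{round}, enlarge the space on the right of each inclusion in (2)--(5)
by adding the space on the left. The left hand sides are monotone in the
system. So the process stays within every closed system, and it ends with the
\emph{least closed system}. The sum of all dimensions is at most $2n^2+n^4$, so
this many rounds suffice. The inclusions
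\[ (6)\qquad Z_k\subseteq C_k,\qquad C_k\subseteq C_{k-1}\ \ (k\geq 1),\qquad
B_{kj}\subseteq C_k\otimes C_j\]
hold at the start and are preserved in each round, since
$\pos(C\otimes C)=C$. Thus they hold in the least closed system.

\begin{proposition}\label{prop:main}
The following are equivalent.
\begin{enumerate}
\item $t=0$ fails in $\lt(H)$ for some Hilbert space $H$.
\item $u_t\notin Z_d$ in the least closed system.
\item $t=0$ fails in $\lt(\ell^2)$.
\end{enumerate}
\end{proposition}
Trivially, (iii) implies (i). The other two implications are proved next.

\subsection{From a refutation to a closed system}
Assume (i) and choose $W$ as in Lemma~\ref{l:lin}. It suffices to find some
closed system with $u_t\notin Z_d$. We define $C_k\supseteq U_k$ and linear
subspaces $V_k\subseteq\Hom(C_k,H)$ recursively. Put $C_0=U$ and $V_0=W$. For
$k\ge1$, let $C_k$ consist of all $u\in C_{k-1}$ for which there is a constant
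$c$ such that
\[ \|au\|\le c\,\|a|_{U_k}\|\quad\text{for all }a\in V_{k-1}.\]
This is a subspace containing $U_k$. Since it is finite dimensional, there is
$c_k$ such that
\[ (7)\qquad \|a|_{C_k}\|\le c_k\|a|_{U_k}\|\quad\text{for all }a\in V_{k-1}.\]
Put $V_k=\{a\in\overline{V_{k-1}|_{C_k}}: a|_{N_k}=0\}$. Let $Z_k\subseteq C_k$
be the common kernel of the $a\in V_k$. Let $B_{kj}\subseteq C_k\otimes C_j$ be
the common kernel of the $\ip ab$ with $a\in V_k$, $b\in V_j$.

Conditions (1) and (2) are clear, using isotropy of $W$. Condition (3) holds
since $\ip ab$ is continuous in $a$ for fixed $b$. For (4), if
$P=\sum_iu_i\otimes u_i\in B_{kk}$, then $u_i\in C_k$ and
$\sum_i\|au_i\|^2=\ip aa(P)=0$ for all $a\in V_k$. For (5), let
$\sum_iu_i\otimes u_i=\beta+Q$ with $\beta\in B_{k-1,k-1}$ and
$Q\in C_k\otimes C_k$. Then $u_i\in C_{k-1}$, and for all $a\in V_{k-1}$ one
has
\[ \sum_i\|au_i\|^2=\ip aa(Q)\le c'\|a|_{C_k}\|^2\le c'c_k^2\|a|_{U_k}\|^2,\]
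where $c'$ depends only on $Q$. Thus $u_i\in C_k$, and the system is closed.

Finally, every $a\in W_k$ extends to a member of $V_k$. This is trivial for
$k=0$. For $k\geq 1$, induction gives $a=\lim_i a_i|_{U_k}$ with
$a_i\in V_{k-1}$. By (7), the $a_i|_{C_k}$ form a Cauchy sequence, and its
limit is the required extension. As $au_t\ne0$ for some $a\in W_d$, we get
$u_t\notin Z_d$. This proves (ii).

\subsection{From a closed system to a refutation}
Now consider the least closed system. By (2) one has $B_{kj}=B_{jk}^\top$, so
$B_{kj}$ contains $C_k\otimes Z_j$, too. For $k\ge1$, using (3), transposing,
and using (3) again gives
\[ (8)\qquad B_{k-1,k-1}\cap(C_k\otimes C_k)\subseteq B_{kk}.\]
Apply Lemma~\ref{l:sep} with $Z=Z_k$, $C=C_k$, $L=B_{kk}$, and $\Gamma_0=0$.
Its hypothesis on positive $P$ is vacuous by (4). So for each $k$ there is a
positive form $\Theta_k$ on $C_k$ with kernel $Z_k$ which vanishes on $B_{kk}$.

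A \emph{node of level} $k$ is a linear map $a\colon C_k\to\ell^2$ with kernel
$Z_k$, labelled by $k$. A finite family of nodes is \emph{coherent} if the sum
of their images is direct and if $\ip ac$ vanishes on $B_{kj}$ whenever $a$ and
$c$ are members, possibly equal, of levels $k$ and $j$.

\begin{lemma}\label{l:ext}
Let $a$ be a member of level $k\ge1$ of a coherent family, and let
$\varepsilon>0$. Then one can add a node $b$ of level $k-1$ with
$\|b|_{C_k}-a\|<\varepsilon$ so that the family remains coherent.
\end{lemma}
\begin{proof}
Let $E$ be the sum of the images of the given nodes. We construct $b$ as
$b_0+b_1$ with $b_0\colon C_{k-1}\to E$ and $b_1\colon C_{k-1}\to E^\perp$.

Let $c$ be a member of level $j$. The functional $\ip ac$ on $C_k\otimes C_j$
vanishes on $B_{kj}$, hence on $B_{k-1,j}\cap(C_k\otimes C_j)$ by (3). So it
extends to a functional $M_c$ on $C_{k-1}\otimes C_j$ which vanishes on
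$B_{k-1,j}$. In particular, $M_c$ vanishes on $C_{k-1}\otimes Z_j$. Recall that
$c$ has kernel $Z_j$ and that the sum $E$ is direct. Therefore, for each
$u\in C_{k-1}$ there is a unique $b_0u\in E$ such that
\[ \ip{b_0u}{cu'}=M_c(u\otimes u')\quad
\text{for all members $c$ and all $u'$ in the domain of $c$}.\]
By uniqueness, $b_0$ is linear and $b_0|_{C_k}=a$. Also $b_0|_{Z_{k-1}}=0$,
since $M_c$ vanishes on $Z_{k-1}\otimes C_j$.

Let $\eta>0$ and $L=B_{k-1,k-1}+C_k\otimes C_k$. We claim that there is a form
$\Gamma_0$ on $C_{k-1}$ with
\[ \Gamma_0=-\ip{b_0}{b_0}\ \text{ on }B_{k-1,k-1},\qquad
\Gamma_0=\eta\,\Theta_{k-1}\ \text{ on }C_k\otimes C_k.\]
On the intersection of the two spaces, $\Theta_{k-1}$ vanishes by its choice,
and $\ip{b_0}{b_0}=\ip aa$ vanishes by (8). So there is a linear functional
with the prescribed values. Both spaces and both prescriptions are invariant
under transposition, so we may symmetrize it. This proves the claim.

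The form $\Gamma_0$ vanishes on $Z_{k-1}\otimes C_{k-1}$, since this space lies
in $B_{k-1,k-1}$ and $b_0|_{Z_{k-1}}=0$. Let $P\in L$ be positive with
$\im P\not\subseteq Z_{k-1}$. By (5) one has $P\in C_k\otimes C_k$, whence
$\Gamma_0(P)=\eta\,\Theta_{k-1}(P)>0$. Thus Lemma~\ref{l:sep} provides a
positive form $\Gamma$ on $C_{k-1}$ with kernel $Z_{k-1}$ which agrees with
$\Gamma_0$ on $L$. As $E^\perp$ is infinite dimensional, there is
$b_1\colon C_{k-1}\to E^\perp$ with $\ip{b_1}{b_1}=\Gamma$.

Put $b=b_0+b_1$. If $bu\in E$, then $b_1u=0$, so $u\in Z_{k-1}$ and $bu=0$.
Hence $b$ has kernel $Z_{k-1}$, and the sum of the images remains direct. For
each old member $c$ of level $j$, the functional $\ip bc=M_c$ vanishes on
$B_{k-1,j}$, and so $\ip cb$ vanishes on $B_{j,k-1}$. Also
$\ip bb=\ip{b_0}{b_0}+\Gamma$ vanishes on $B_{k-1,k-1}$. So the enlarged family
is coherent. Finally, for $u\in C_k$ one has
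\[ \|bu-au\|^2=\|b_1u\|^2=\eta\,\Theta_{k-1}(u\otimes u),\]
and it remains to choose $\eta$ small.
\end{proof}

Assume (ii). Choose a node $a^*$ of level $d$ with $\ip{a^*}{a^*}=\Theta_d$.
It forms a coherent family by itself, and $a^*u_t\neq0$. Apply
Lemma~\ref{l:ext} repeatedly. Arrange the countably many steps so that each
pair $(a,1/i)$, with $a$ a node of positive level produced at some stage and
$i\geq 1$ an integer, is eventually treated.

Let $W\subseteq\Hom(U,\ell^2)$ be the linear span of the nodes of level $0$ so
obtained. It is isotropic, since $\Omega\subseteq B_{00}$. We show by induction
on $k$ that $a|_{U_k}\in W_k$ for each of the constructed nodes $a$ of level
$k$. For $k=0$ this holds by definition. For $k\ge1$, the map $a|_{U_k}$ is a
limit of maps $b|_{U_k}$ with $b$ of level $k-1$, and these lie in
$W_{k-1}|_{U_k}$. Moreover, $a$ vanishes on $N_k\subseteq Z_k$.

In particular $a^*|_{U_d}\in W_d$, and Lemma~\ref{l:lin} yields (iii). This
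completes the proof of Proposition~\ref{prop:main}.\qed

\subsection{Reducing $\REF_{\lt(H)}$ to $\SDF$ and proof of
Theorem~\ref{thm:inf}}
Let $H$ be an infinite dimensional real or complex Hilbert space. By
Fact~\ref{f:basic} and Proposition~\ref{prop:main}, the identity $t=0$ holds in
$\lt(H)$ if and only if $u_t\in Z_d$ in the least closed system. This condition
does not depend on $H$.

Writing out $2n^2+n^4$ rounds of the process in Subsection~\ref{ss:closed}
gives, in p-time, a subspace program one line of which has the value $Z_d$. By
Lemma~\ref{l:prog}, the complement of $\REF_{\lt(H)}$ reduces in p-time to
$\SDF$. By Fact~\ref{f:ramana}, so does $\REF_{\lt(H)}$. The converse reduction
was given in Subsection~\ref{ss:low}. Decidability follows from
$\SDF\in\exists\R\subseteq{\rm PSPACE}$.\qed

\subsection{Projection lattices of von Neumann algebras}
Let $\lt(M)$ be the ortholattice of projections of a von Neumann algebra $M$.
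If $M$ is finite, then $\lt(M)$ satisfies all identities of $\lh$. This is due
to Herrmann \cite{H10} for factors and to Herrmann and Semenova \cite{HS} in
general.

\begin{corollary}
Let $M$ be a von Neumann algebra which contains a copy of each complex matrix
$*$-algebra, not necessarily with the unit of $M$; for example, an infinite
dimensional factor. Then $\REF_{\lt(M)}$ is p-time equivalent to $\SDF$.
\end{corollary}
\begin{proof}
If $M_1\subseteq M$ is a weakly closed $*$-subalgebra with unit $e$, then
$\lt(M_1)$ is a sub-ortholattice of the section $[0,e]$ of $\lt(M)$. So it
inherits all identities of $\lt(M)$. For finite $M$ this gives
$\Eq(\lt(M))=\Eq(\lh)$. Otherwise $M$ contains an isometry $v$ with
$vv^*\ne1$. The matrix units $v^i(1-vv^*)(v^*)^j$, $i,j\geq 0$, generate a copy
of the algebra of all bounded operators on $\C\otimes\ell^2$. As $\lt(M)$ is a
sub-ortholattice of some $\lt(H)$, we get $\Eq(\lt(M))=\Eq(\lt(\ell^2))$. Now
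apply Theorems~\ref{thm:fin} and \ref{thm:inf}.
\end{proof}

\section{Complexity for unnested terms}\label{sec:circ}
In an unnested term, as defined in \cite[Subsection 2.1]{H}, the value of a
gate may be used more than once. (If this is forbidden, $\uREF$ is merely a
notational variant of $\REF$.) Let $\ESD$ be the class of problems which reduce
to $\SDF$ in time $2^{p(l)}$, where $l$ is the input length and $p$ a
polynomial. It contains EXPTIME.

\begin{theorem}\label{thm:circ}
The problems $\uREF_\lh$ and $\uREF_{\lt(H)}$, $\dim H=\infty$, are complete
for $\ESD$ under p-time reductions. Neither of them reduces in p-time to
$\REF_\lh$.
\end{theorem}

\subsection{Succinct unit systems}
\begin{lemma}\label{l:succ}
Every problem in $\ESD$ reduces in p-time to solvability of unit systems of
order a power of $2$ which are given by a Boolean circuit computing
$A^\nu_{ij}$ from the binary indices $\nu,i,j$.
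\end{lemma}
\begin{proof}
By Fact~\ref{f:unit} and padding, there is a one-tape Turing machine which, on
input $\sigma$, writes in exponential time the table of a unit system
$(A^\nu)$, solvable exactly if $\sigma$ is a positive instance. We may assume
that the order of this system, the running time, and the length of the tape are
powers of $2$ with exponents given by polynomials in the length of $\sigma$. We
may also assume that the tape is cyclic, and that the table is left in
lexicographic order, one entry per cell, with the head outside it.

An \emph{assertion} $\theta$ specifies the content of one cell at one time,
including the state if the head is there. Take as unknowns $G\succeq0$ with
$G_{00}>0$, numbers $\xi_\theta\ge0$, and real numbers $\eta^\nu_{ij}$. Require
\begin{itemize}
\item $\xi_\theta=0$ for the true assertions about time $0$;
\item $\xi_\theta\le\xi_{\theta_1}+\xi_{\theta_2}+\xi_{\theta_3}$ whenever the
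transition rule infers $\theta$ from assertions $\theta_1,\theta_2,\theta_3$
about the same cell and its two neighbours one step earlier;
\item $\pm(\eta^\nu_{ij}-cG_{ij})\le\xi_\theta$ whenever $\theta$ asserts that
the final table has $A^\nu_{ij}=c$;
\item $\sum_{i,j}\eta^\nu_{ij}=0$ for all $\nu$.
\end{itemize}
In a solution, $\xi_\theta=0$ for all true $\theta$, by induction on time. So
$\eta^\nu_{ij}=A^\nu_{ij}G_{ij}$, and $G$ solves $(A^\nu)$. Conversely, given a
solution $G$ of $(A^\nu)$, use these values of the $\eta^\nu_{ij}$. Put
$\xi_\theta=0$ for true $\theta$ and $\xi_\theta=2\max_{i,j}|G_{ij}|$ for false
$\theta$. All requirements hold, since a false assertion cannot be inferred
from true ones.

Introduce slack unknowns, write real unknowns as differences of nonnegative
ones, and place all nonnegative unknowns on the diagonal of an enlarged $G$.
The result is a unit system. Its entries are computable in p-time from $\sigma$
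and their indices, hence by a Boolean circuit obtained in p-time from $\sigma$.
\end{proof}

\subsection{Short circuits for $T$ and $T_0$}
\begin{lemma}\label{l:short}
Let an orthogonality system be given by Boolean circuits for the domains and
the values of its partial maps. Then one can construct in p-time unnested terms
which agree in every $\lt(H)$ with the terms $T$ and $T_0$ of
Subsection~\ref{ss:low}.
\end{lemma}
\begin{proof}
For closed subspaces $p$ and $s$ put
\[ \kappa_p(s)=s\cap p+s\cap p^\perp
=\{r: \pi_pr\in s,\ \pi_{p^\perp}r\in s\}\subseteq s.\]
Given $p_1,\dots,p_j$ and $w\in\{0,1\}^j$, let $p^w=\bigcap_kp_k^{w_k}$. On
$\sum_wp^w$, the product of the projections onto the $p_k^{w_k}$ acts as the
projection onto $p^w$. It follows that
\[ (9)\qquad \kappa_{p_j}\cdots\kappa_{p_1}(s)=\sum_ws\cap p^w
\qquad\text{if } s\subseteq\sum_wp^w.\]
The left hand side is computed from $s$ and the $p_k$ by $O(j)$ gates.

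Let $D_0=1$ and $D_j=\sum_{w\in\{0,1\}^j}x^w$, so that $D_m=X_I$. By (9),
\[ D_{j+1}=\kappa_{x_j}\cdots\kappa_{x_1}(D_j\cap x_{j+1})
+\kappa_{x_j}\cdots\kappa_{x_1}(D_j\cap x_{j+1}^\perp).\]
So $X_I$ is computed by $O(m^2)$ gates. The map $S\mapsto X_S$ preserves joins
and meets, satisfies $X_{I\setminus S}=X_I\cap X_S^\perp$, and sends
$\{w:w_k=1\}$ to $X_I\cap x_k$. Therefore a Boolean circuit for $S$ translates,
gate by gate, into a circuit for $X_S$.

Now let $f$ be one of the partial maps. Put $p_k=X_{S_k}$, where
$S_k=\{w\in\dom f: f(w)_k=1\}$. Then $X_w\subseteq p^{f(w)}$ for
$w\in\dom f$, and so $X_{\dom f}\cap p^\mu=X_{f^{-1}(\mu)}$. By (9),
\[ [f,q]=X_{I\setminus\dom f}
+\kappa_{p_m}\cdots\kappa_{p_1}(q\cap X_{\dom f}).\]
This gives the required circuits for $T$ and $T_0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:circ}}
A circuit can be unfolded into a term in exponential time. So both problems
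belong to $\ESD$, by Theorems~\ref{thm:fin} and \ref{thm:inf}. For a unit
system given by a circuit, circuits for the partial maps in
Subsection~\ref{ss:os} are obtained in p-time. Thus Lemmas~\ref{l:succ},
\ref{l:os}, \ref{l:short}, and \ref{l:dil} give hardness.

For the last claim it suffices, by Theorem~\ref{thm:fin}, to find a problem in
$\ESD$ which does not reduce in p-time to $\SDF$. Let $\Delta$ consist of the
words $\sigma$ which are the code of a Turing machine followed by padding, such
that this machine, on input $\sigma$, halts within $2^{|\sigma|}$ steps with an
infeasible instance of $\SDF$ as output. Simulating the machine and applying
Fact~\ref{f:ramana} shows $\Delta\in\ESD$.

Suppose that some machine reduces $\Delta$ to $\SDF$ in p-time, and let
$\sigma$ be its code with sufficiently long padding. Then $\sigma\in\Delta$ if
and only if the output on $\sigma$ is infeasible, which holds if and only if
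$\sigma\notin\Delta$. This is a contradiction.\qed

\end{document}
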